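# The base size of a twisted wreath product is almost determined by its order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every primitive group $G$ of twisted wreath type and degree $n$ satisfies
$$\log_n|G|<b(G)\le\lceil\log_n|G|+0.0408\rceil .$$
In particular, $b(G)=2$ whenever $|G|\le n^{1.9592}$, with no assumption on the top group. The exponent cannot be replaced by $1.9593$. For quasiprimitive groups of twisted wreath type we prove the sharp bound $b(G)\le\lceil\log_n|G|\rceil+1$. Both results follow from a criterion for a subgroup of a wreath product to have a regular orbit in the product action.

## 1. Introduction

All groups are finite. A *base* of a permutation group $G$ is a set of points with trivial pointwise stabiliser, and $b(G)$ is the least size of a base. If $G$ has degree $n$, put $\lambda=\lambda(G)=\log_n|G|$. If $G$ is transitive and not regular, then $|G|<n^{b(G)}$, so $b(G)\ge\lfloor\lambda\rfloor+1$.

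A colouring of the points is *distinguishing* if only the identity preserves it. The least number of colours in such a colouring is denoted by $d(G)$.

A permutation group has *twisted wreath type* if it has a unique minimal normal subgroup, and this subgroup is regular and isomorphic to $T^k$, with $T$ non-abelian simple and $k\ge2$. Such a group is quasiprimitive. Its *top group* is the group it induces on the $k$ simple factors.

### Previous results

To my knowledge, the best general results are those of Fawcett [9, Theorems 1.1, 1.3 and 1.4]. Let $G$ have twisted wreath type.

1. If $G$ is primitive and its top group is quasiprimitive, then $b(G)=2$.
2. In general $b(G)\le\lceil\lambda\rceil+3$. If $G$ is primitive, then $b(G)\le\lceil\lambda\rceil+2$.
3. If $G$ is a full wreath product $H\wr K$, with $H$ as in 1, then $b(G)\le\lceil\lambda\rceil+1$.

For full wreath products, Bailey and Cameron [2, Theorem 2.13] proved that $b(H\wr K)\le m$ if and only if $H$ has at least $d(K)$ regular orbits on $m$-tuples. Burness and Huang [4] developed this criterion, and Rizzoli and Thomas [15] applied it to groups of twisted wreath type. For a proper subgroup $G$ of $H\wr K$, it gives only an upper bound that ignores the size of the intersection of $G$ with the base group.

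### New results

Let $G$ be primitive of twisted wreath type. By Baddeley's structure theory ([1]; see [9, Theorem 4.10]), there are an integer $r\ge1$ and a primitive group $H$ of twisted wreath type such that:

- the top group of $H$ is either almost simple and quasiprimitive, or primitive of diagonal type;
- $\operatorname{soc}(H)^r\le G\le H\wr S_r$ in product action, and $G$ is transitive on the $r$ coordinates.

We call any such $H$ a *component* of $G$.

**Theorem A.** *Let $G$ be a primitive group of twisted wreath type and degree $n$, with a component $H$ of degree $h$. Then*
$$\lfloor\lambda\rfloor+1\le b(G)\le\Big\lceil\lambda+\frac{1.001}{\ln h}\Big\rceil\le\lceil\lambda+0.0408\rceil .$$
*Thus $b(G)=\lfloor\lambda\rfloor+1$ whenever the fractional part of $\lambda$ is at most $0.9592$. In particular,*
$$|G|\le n^{1.9592}\quad\Longrightarrow\quad b(G)=2 .$$
*For no component $H$ can $1.001$ be replaced by a constant less than $1$. There is a primitive group of twisted wreath type with $|G|<n^{1.9593}$ and $b(G)=3$.*

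Theorem A contains Fawcett's main theorem (result 1), whose hypothesis forces $|G|\le n^{1.34}$; see (2.1).

**Theorem B.** *Let $G$ be a permutation group with a non-abelian regular minimal normal subgroup $T^k$, where $T$ is simple. Then*
$$b(G)\le\max\Big\{3,\Big\lceil\lambda+\frac4{\ln|T|}\Big\rceil\Big\}\qquad\text{and}\qquad b(G)\in\{\lceil\lambda\rceil,\lceil\lambda\rceil+1\}.$$
*As $|T|\to\infty$, the constant $4$ may be replaced by $1+o(1)$.*

This applies to every quasiprimitive group of twisted wreath type. It reduces Fawcett's four possible values to two, both of which occur.

Our main tool is the following.

**Theorem C.** *Let $L$ act semiregularly on a set $\Gamma$ of size $R$, with $D$ orbits, where $D\ge26$ and $\ln R\le D/2$. Let $X\le L\wr\operatorname{Sym}(I)$ be transitive on the finite set $I$, and put $\theta=|X|^{1/|I|}$. Then $X$ has a regular orbit on $\Gamma^I$ if either*

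*(a) $\theta\le R/30$, or*

*(b) $D\ge10^4$ and $\theta\le R^{1-3/D}/e$.*

Duyan, Halasi and Maróti [8] proved that $d(K)\le48|K|^{1/k}$ for every transitive group $K$ of degree $k$. Taking $L=1$ in (b) gives the asymptotically optimal constant.

**Corollary D.** *For transitive groups $K$ of degree $k$, we have $d(K)\le(e+o(1))|K|^{1/k}$ as $|K|^{1/k}\to\infty$. The symmetric groups show that $e$ is best possible.*

We do not decide between the two values left by Theorem A when $\lambda$ lies just below an integer. Both occur; see the end of Section 6.

Several ingredients come from earlier work. Regular orbits are used as colours in [2]. Section 3 adapts the block-by-block colouring method of [8]. The commutator of two permutations with a small overlap is a classical device of Bochert. Section 5 makes explicit a fixed-point estimate of the kind used in [9, §5].

## 2. Quoted results

Groups act on the right. Besides Baddeley's theorem, we use the following results, most of which depend on the classification of finite simple groups.

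**(Q1)** [9, Lemmas 4.7–4.9, Example 9.3]. Let $H$ be primitive of twisted wreath type, with socle $T^s$ and point stabiliser $L$.

- $L$ acts faithfully on the $s$ factors, and the stabiliser of a factor induces on it a group containing $\operatorname{Inn}(T)$. In particular, $s\ge6$.
- If $L$ is $A_s$ or $S_s$, then $T\cong A_{s-1}$. An example with $L=S_s$ exists for every $s\ge6$.
- $H\wr S_r$ is primitive of twisted wreath type.

**(Q2)** [8, Theorem 1.2]. A transitive group $K$ of degree $u$ has $d(K)\le48|K|^{1/u}$.

**(Q3)** [16, 7]; see also [5, Tables 1 and 2]. Let $Y$ be primitive of degree $q$, not containing $A_q$. Then $d(Y)\le3$ if $q\ge24$, and $d(Y)=2$ if $q>32$.

**(Q4)** [10, 12]. Let $Y$ be primitive of degree $v$. Exclude the groups with $A_a^j\le Y\le S_a\wr S_j$ in product action on $j$-tuples of $\ell$-subsets of an $a$-set. Then every non-identity element of $Y$ moves at least $v/3$ points. If $v>24$, then also $|Y|<v^{1+\lfloor\log_2v\rfloor}$.

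**(Q5)** [14]. A quasiprimitive group of degree $s$ not containing $A_s$ has order at most $4^s$.

**(Q6)** For a non-abelian simple group $T$, the proportion of pairs that generate $T$ is at least $53/90$ [13], and it tends to $1$ as $|T|\to\infty$ [11]. Also $|\operatorname{Out}(T)|<|T|^{1/3}$ [3, Lemma 2.2].

We also use the list of primitive groups of degree at most $42$ [6, Appendix B], and the inequalities
$$e(a/e)^a\le a!\le e\sqrt a\,(a/e)^a\qquad(a\ge1).$$

In the setting of (Q1), put $h=|T|^s$. If the top group is quasiprimitive, then
$$|L|\le h^{0.34}.\tag{2.1}$$
Indeed, either $|L|\le4^s\le60^{0.34s}$, or $T\cong A_{s-1}$ and $|L|\le2s|T|\le|T|^2\le h^{1/3}$.

## 3. Groups without layers

Let $K$ be a transitive permutation group on $I$, and let $A\trianglelefteq K$. A *layer* of $A$ is a pair $(\Sigma,\Sigma')$ of $K$-invariant partitions of $I$, possibly trivial, with the following properties.

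- The parts of $\Sigma$ have size $w$. Each part of $\Sigma'$ is a union of $q$ parts of $\Sigma$, where $q\ge\max\{24,w^2\}$.
- For each $F\in\Sigma'$, the induced group $A^\Sigma$ contains the alternating group on the $q$ parts inside $F$, fixing all other parts.

We call $w$ the *width* of the layer. By normality, it suffices to check the second property for one $F$.

**Lemma 3.1.** *Suppose that every block of $K$ with more than one point, including $I$ itself, has size at least $\beta\ge24$. Suppose that $A\trianglelefteq K$ has no layer.*

*(i) We have $d(A)\le12$.*

*(ii) If $\beta>32$, then $A$ has a distinguishing $12$-colouring in which two of the colours cover all but at most $4\beta^{-3/5}|I|$ points.*

*Proof.* Assume $|I|>1$. Take a maximal chain $\Sigma_0,\dots,\Sigma_f$ of $K$-invariant partitions, running from the singletons to $\{I\}$. Let $w_j$ be the size of the parts of $\Sigma_j$, and put $q_j=w_{j+1}/w_j$ and $d_j=d(A^{\Sigma_j})$. Let $M_j\le A^{\Sigma_j}$ be the kernel of the action on $\Sigma_{j+1}$.

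**Step 1.** We claim that $d(M_j)\le\min\{q_j,w_j^2\}$ for $j\ge1$, that $d(M_0)\le3$, and that $d(M_0)\le2$ if $\beta>32$.

Write $q=q_j$. The stabiliser in $K$ of a part of $\Sigma_{j+1}$ induces a primitive group $Y$ on its $q$ subparts, and $d(M_j)\le d(Y)\le q$. Note that $q_0\ge\beta$, and that $w_j\ge24$ for $j\ge1$. By (Q3), we may therefore assume that $q\ge24$, $Y\ge A_q$ and $M_j\ne1$.

Since $M_j\trianglelefteq K^{\Sigma_j}$, it induces a non-trivial normal subgroup of $Y$ on every part of $\Sigma_{j+1}$. So its derived group $M_j'$ is a subdirect product of copies of $A_q$. By Scott's lemma, $M_j'$ is a direct product of full diagonal subgroups with disjoint supports. These are permuted transitively by $K$, so each involves the same number $t$ of parts of $\Sigma_{j+1}$.

As $\operatorname{Aut}(A_q)=S_q$, each support is a $q\times t$ grid of parts of $\Sigma_j$. Its columns are parts of $\Sigma_{j+1}$, and the diagonal subgroup permutes its $q$ rows naturally. Two entries lie in the same row exactly when they have the same stabiliser in $M_j'$. Hence the rows and the grids give $K$-invariant partitions of $I$. They do not form a layer, so
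$$q<(w_jt)^2 .$$

The group $M_j$ stabilises every column and permutes the rows. So a colouring is distinguishing for $M_j$ if the rows of each grid carry distinct words. If $j\ge1$, then $w_j^2$ colours suffice, because $w_j^{2t}\ge(w_jt)^2$. If $j=0$, then $t^2>q\ge24$, so $2^t\ge t^2>q$ and two colours suffice. This proves the claim.

**Step 2.** A $b$-colouring of $q_j$ objects has $\binom{q_j+b-1}{q_j}$ possible vectors of colour multiplicities. Suppose this number is at least $d_{j+1}$. Take a distinguishing colouring of $\Sigma_{j+1}$, encode its colours by distinct multiplicity vectors, and colour $\Sigma_j$ accordingly. An element of $A^{\Sigma_j}$ preserving this colouring lies in $M_j$. Taking the product with a distinguishing colouring for $M_j$ gives
$$\binom{q_j+b-1}{q_j}\ge d_{j+1}\quad\Longrightarrow\quad d_j\le b\,d(M_j).\tag{3.1}$$

We show by downward induction that $d_j\le5w_j^2$ for $j\ge1$. Clearly $d_f=1$. For $1\le j<f$, write $w=w_j\ge24$ and $q=q_j$, and put
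$$b=\lfloor5w^2/\min\{q,w^2\}\rfloor\ge5 .$$
Then $d_{j+1}\le5w^2q^2<(b+1)q^3$. By Step 1 and (3.1), it suffices to show that
$$\frac1{b+1}\binom{q+b-1}{q}\ge q^3 .$$
The left side increases with $b$. If $q\ge144$, use $b\ge5$ and $\binom{q+4}4\ge q^4/24\ge6q^3$. If $q<144$, then $b\ge20$, and we need $\binom{q+19}q\ge21q^3$. This holds for $q=2$, and then for all $q\ge2$ because $(q+20)q^3\ge(q+1)^4$.

**Step 3.** Now let $q=q_0\ge\beta$, so that $d_1\le5q^2$. Since $\binom{q+3}3\ge5q^2$ for $q\ge24$, (3.1) gives $d(A)\le4\cdot3$. This is (i).

For (ii), put $a=\lfloor4q^{2/5}\rfloor\le q$. Carry out the encoding of Step 2 with colours $0,\dots,5$, allowing at most $a$ points of non-zero colour in each part of $\Sigma_1$. The number of available multiplicity vectors is
$$\binom{a+5}5\ge\frac{(a+1)^5}{120}\ge5q^2 .$$
The product with a distinguishing $2$-colouring for $M_0$ has the required properties. ∎

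## 4. Proof of Theorem C

Let $K$ be the group induced by $X$ on $I$. The group $X$ acts faithfully on $\Gamma\times I$. A *section over* $J\subseteq I$ is a subset of $\Gamma\times J$ with exactly one point in each $\Gamma\times\{i\}$, $i\in J$. The sections over $I$ are the points of $\Gamma^I$.

Regard the $D$ orbits of $L$ as colours, so that a section over $J$ determines a colouring of $J$. Semiregularity gives the following.

**(S)** *If $g\in X$ fixes a section over $J$ and fixes $J$ pointwise, then $g$ fixes $\Gamma\times J$ pointwise.*

Put $\rho=(\ln R)/D\le1/2$. Let $\kappa=30$ in case (a) and $\kappa=e^{1+3\rho}$ in case (b). In both cases,
$$\theta\le R/\kappa\le Re^{-1-3\rho}.\tag{4.1}$$
We use induction on $|I|$. The case $|I|=1$ is trivial.

### Step 1. Small blocks

Suppose that $K$ has a block system $\Sigma$ with blocks of size $q$, where $2\le q\le D-3$. Then $X\le(L\wr S_q)\wr\operatorname{Sym}(\Sigma)$.

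The group $L\wr S_q$ is semiregular on the set $\Gamma'\subseteq\Gamma^q$ of tuples with pairwise distinct colours. It has $D'=\binom Dq\ge qD$ orbits there, and $R'=|\Gamma'|$ satisfies
$$R^q\ge R'=R^q\prod_{i=0}^{q-1}\Big(1-\frac iD\Big)\ge R^q\frac{q!}{q^q}\ge R^qe^{1-q}.$$
Hence $(\ln R')/D'\le\rho$. Since $\kappa\ge e$, we also have
$$|X|^{1/|\Sigma|}=\theta^q\le R^q/\kappa^q\le R'/\kappa .$$
So the hypotheses hold for the new data, and by induction $X$ has a regular orbit on $(\Gamma')^\Sigma\subseteq\Gamma^I$.

We may now assume that every block with more than one point has size at least $D-2\ge24$. If $K$ has no layer, then $d(K)\le12$ by Lemma 3.1, and (S) finishes the proof.

So choose a layer $(\Sigma,\Sigma')$ of $K$ of least width $w$, with $q$ as in the definition. Then
$$\text{either }\ w=1,\ q\ge D-2,\qquad\text{or }\ w\ge D-2,\ q\ge w^2.\tag{4.2}$$
Fix $F=J_1\cup\dots\cup J_q\in\Sigma'$, where $J_j\in\Sigma$. Put $\Lambda_j=\Gamma\times J_j$, and let $X_F$ be the setwise stabiliser of $F$.

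### Step 2. Pure 3-cycles

A *pure 3-cycle* on $(i,j,l)$ is an element of $X$ that induces $(J_i\ J_j\ J_l)$ on $\Sigma$ and has support in $\Lambda_i\cup\Lambda_j\cup\Lambda_l$. We claim that one exists for all distinct $i,j,l$.

For $J\in\Sigma$, the group induced on $\Gamma\times J$ by its stabiliser has order at most $|L|^ww!$. This number is at most $2^q$. Indeed, $|L|\le e^{D/2}$. If $w=1$, then $|L|\le e^{(q+2)/2}\le2^q$. If $w>1$, then $w\ge24$, so $w|L|\le we^{(w+2)/2}\le2^w$ and $|L|^ww!\le2^{w^2}\le2^q$.

Let $S$ consist of $\sigma=\lceil q/2\rceil\ge12$ of the parts $J_j$. Note that $\sigma!/2>4^\sigma\ge2^q$. Start with the preimage in $X$ of $\operatorname{Alt}(S)\le K^\Sigma$. For each $J\in\Sigma\setminus S$ in turn, replace the current group by its kernel on $\Gamma\times J$. Each time we pass to a normal subgroup of index less than $|\operatorname{Alt}(S)|$, so we still map onto the simple group $\operatorname{Alt}(S)$. The final group induces $\operatorname{Alt}(S)$ and is supported over the parts in $S$.

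Choose two such sets $S,S'$ with exactly one common part $J_i$. From the two corresponding groups, choose elements $g,g'$ moving $J_i$. If $U$ is the intersection of the supports of two permutations $g,g'$, then $[g,g']$ is supported in $U\cup U^g\cup U^{g'}$, and it is a 3-cycle if $|U|=1$. Applying this both on $\Gamma\times I$ and on $\Sigma$ shows that $[g,g']$ is a pure 3-cycle. Conjugation in $X_F$ proves the claim.

### Step 3. The local groups

For $l\ne j$, let $N_j$ be the group induced on $\Lambda_j$ by those elements of $X$ that stabilise $\Lambda_j$ and fix $\Lambda_l$ pointwise. Conjugation by pure 3-cycles avoiding $j$ shows that $N_j$ does not depend on $l$. Thus $X_F$ permutes the groups $N_j$ by conjugation. Let $\nu$ be their common order.

*Claim. If $j,l,l'$ are distinct, then every element of $N_j$ is induced by an element of $X$ that stabilises each of $\Lambda_j,\Lambda_l,\Lambda_{l'}$ and is supported in their union.*

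Let $z$ stabilise $\Lambda_j$ and fix $\Lambda_l$ pointwise. After multiplying by a pure 3-cycle avoiding $j$ and $l$ if necessary, we may assume that $z$ also stabilises $\Lambda_{l'}$. Let $c$ be a pure 3-cycle on $(l,j,l')$. Then
$$[z,c]=(c^{-1})^zc=z^{-1}z^c$$
is supported in the three sets and stabilises each of them. Since $z^c$ fixes $\Lambda_j$ pointwise, $[z,c]$ acts on $\Lambda_j$ as $z^{-1}$. This proves the claim.

We draw two consequences.

First, let $W$ be the group of elements of $X$ supported in $\Gamma\times F$. It induces at least $A_q$ on the parts $J_j$. The claim for $(j,j+1,j+2)$, $1\le j\le q-2$, shows that the kernel of this action has order at least $\nu^{q-2}$. Put $u=|\Sigma'|$. The kernel of $X$ on $\Sigma'$ contains a direct product of $u$ conjugates of $W$, so
$$\theta^{wqu}=|X|\ge(\nu^{q-2}q!/2)^u\,|K^{\Sigma'}| .$$
By (Q2),
$$d(K^{\Sigma'})\le\frac{96\,\theta^{wq}}{\nu^{q-2}\,q!}.\tag{4.3}$$

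Second, let $\bar N_j$ be the group induced by $N_j$ on $J_j$, and put $A=\bar N_1$. Then $A$ is normal in the transitive group induced on $J_1$ by its stabiliser. The blocks of that group are blocks of $K$.

Take commutators of elements supplied by the claim for $(1,2,3)$ and for $(1,4,5)$. This shows that $K$ contains a group acting as $[A,A]$ on $J_1$ and trivially elsewhere. The alternating groups in a layer are perfect. So the $K$-translates of a layer of $A$ would form a layer of $K$ of width less than $w$. Therefore $A$ has no layer, and Lemma 3.1 applies to $A$ with $\beta=D-2$.

### Step 4. Good sections

Reserve one colour $*$. Call a section over $J_j$ *good* if its colouring avoids $*$ and is distinguishing for $\bar N_j$. This notion is $X_F$-invariant. Let $R_0$ be the number of good sections over $J_1$. Each colouring of $J_1$ comes from exactly $(R/D)^w$ sections. We claim that
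$$R_0=R(1-1/D)\ \text{ if }w=1,\qquad R_0\ge(R/\gamma)^w\ \text{ if }w>1,\tag{4.4}$$
where $\gamma=18$ in case (a) and $\gamma=e$ in case (b).

The first assertion is clear. For the second, replace the twelve colours in Lemma 3.1 by disjoint palettes of colours other than $*$. Every choice of colours from these palettes is distinguishing for $A$.

In case (a), use palettes of size $\lfloor(D-1)/12\rfloor$. This is at least $D/18$ for $D\ge26$.

In case (b), use Lemma 3.1(ii), with two palettes of size $\lfloor(D-11)/2\rfloor\ge0.49D$ and ten of size one. Put $\delta=4(D-2)^{-3/5}$. Since $D^\delta<1.2$ for $D\ge10^4$, we obtain at least
$$(0.49D)^{(1-\delta)w}\ge(0.49D/1.2)^w\ge(D/e)^w$$
colourings. This proves (4.4).

### Step 5. Marked sections

Identify $J_1$ with $\{1,\dots,w\}$, and let $y$ be the colouring of a good section over $J_1$. For $1\le i\le w$, obtain $y_i$ from $y$ by giving the colour $*$ to all $i'\le i$ with $y(i')=y(i)$. Then:

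- every $y_i$ uses $*$, and the $y_i$ have distinct multiplicity vectors;
- a permutation preserving some $y_i$ preserves $y$;
- only the identity preserves every $y_i$.

Put $c_1=1$. For $2\le i\le w$, let $c_i$ be a pure 3-cycle on $(1,i,q)$. For $1\le i\le w$, choose a section $x_i$ over $J_i$ with colouring $y_i^{c_i}$.

*Claim. If $z\in X_F$ fixes each of $x_1,\dots,x_w$, then $z$ fixes $\Lambda_1$ pointwise.*

After multiplying by a pure 3-cycle on indices greater than $w$ if necessary, we may assume that $z$ stabilises $J_q$. Note that $z$ preserves $y_1$, and hence $y$.

For $2\le i\le w$, the element $g=z^{-1}c_izc_i^{-1}$ stabilises $\Lambda_1$ and is supported in $\Lambda_1\cup\Lambda_i\cup\Lambda_q$. So it induces an element of $N_1$. The element $c_izc_i^{-1}$ preserves $y_i$, and hence $y$. Thus $g$ preserves $y$, and so is trivial on $J_1$. It follows that $z$ agrees with $c_izc_i^{-1}$ on $J_1$, so $z$ preserves $y_i$.

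Therefore $z$ is trivial on $J_1$, and (S) proves the claim.

### Step 6. Construction of a regular point

Let $Z\le X_F$ be the pointwise stabiliser of $\Lambda_1$. It is transitive on $\{J_2,\dots,J_q\}$. The stabiliser of $J_j$ in $Z$ induces $N_j$ on $\Lambda_j$, and by (S) this group is semiregular on the good sections over $J_j$. Hence $Z$ has exactly $E=R_0/\nu$ orbits on the set of all good sections over $J_2,\dots,J_q$. Each orbit contains a section over each of these parts.

For every set $O$ of $q-w$ such orbits, choose good sections over $J_{w+1},\dots,J_q$, one from each orbit in $O$. Together with $x_1,\dots,x_w$, they form a section $x(O)$ over $F$.

Suppose that $g\in X_F$ maps $x(O)$ to $x(O')$. Comparing colour multiplicities shows that $g$ fixes each of $x_1,\dots,x_w$. So $g\in Z$ by Step 5. Consequently $O=O'$, and $g$ stabilises every $J_j$. For $j\ge2$, it induces an element of $N_j$ that fixes a section whose colouring is distinguishing for $\bar N_j$. By (S), $g$ is trivial on $\Gamma\times F$.

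Suppose now that
$$\binom E{q-w}\ge d(K^{\Sigma'}).\tag{4.5}$$
Choose a distinguishing colouring of $\Sigma'$ whose colours are sets $O$. Over each part of colour $O$, place an $X$-translate of $x(O)$. An element of $X$ fixing the resulting section over $I$ preserves the colouring of $\Sigma'$. It therefore stabilises every part of $\Sigma'$, and so is trivial by the preceding paragraph. It remains to prove (4.5).

### Step 7. The estimate

It suffices to show that $(E/(q-w))^{q-w}$ is at least the right side of (4.3). That side is at least $1$, so this forces $E\ge q-w$, and then $\binom E{q-w}\ge(E/(q-w))^{q-w}$.

Since $q\ge24$,
$$(q-w)^{q-w}\le(q-1)^{q-1}\le e^{q-2}(q-1)!\le e^qq!/96 .$$
So it is enough to prove
$$R_0^{\,q-w}\,\nu^{w-2}\ge(e\theta^w)^q.\tag{4.6}$$

Let $w=1$. Then $\nu\le R$, so the left side of (4.6) is at least $R^{q-2}(1-1/D)^q$. By (4.2), its logarithm divided by $q$ is at least
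$$\ln R-\frac{2\ln R}{D-2}-\frac1{D-1}\ \ge\ \ln R-\frac{13}6\rho-\frac12\rho\ \ge\ \ln R-3\rho .$$
Here we used $R\ge D\ge26$. Now (4.1) gives (4.6).

Let $w>1$. By (4.4) and $q\ge w^2$, the left side of (4.6) is at least $(R/\gamma)^{(w-1)q}$. So it suffices that
$$\theta\le\frac R\gamma\Big(\frac{eR}\gamma\Big)^{-1/w}.$$
In case (a), we have $eR/18\le R/e\le e^{(D-2)/2}\le e^{w/2}$. So the right side is at least $R/(18\sqrt e)>R/30$. In case (b), the right side equals $R^{1-1/w}/e$, which is at least $R^{1-3/D}/e$. This proves Theorem C. ∎

## 5. Regular points of a component

**Proposition 5.1.** *Let $H$ be a component, acting on $\Delta=T^s$, and let $L$ be the stabiliser of the identity. The proportion of points of $\Delta$ with non-trivial stabiliser in $L$ is less than $1/2000$.*

*Proof.* For a permutation $g$, let $\operatorname{ind}g$ be its degree minus its number of cycles. If $g$ has prime order $p$ and moves $\sigma$ points, then $\operatorname{ind}g=(1-1/p)\sigma\ge\sigma/2$. For $x\ge0$ we have the standard identity and bound
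$$\sum_{g\in S_a}x^{\operatorname{ind}g}=\prod_{j=1}^{a-1}(1+jx)\le\exp\Big(\binom a2x\Big).\tag{5.1}$$

By (Q1), regard $L$ as a subgroup of $S_s$. It acts on $T^s$ by automorphisms. A fixed point of $g\in L$ is determined by one coordinate in each cycle, so $g$ fixes a proportion at most $|T|^{-\operatorname{ind}g}$ of $\Delta$. Let $\Phi$ be the sum of the proportions of fixed points over all elements of prime order in $L$. It suffices to show that $\Phi<5\cdot10^{-4}$.

**Case 1: $L$ is $A_s$ or $S_s$.** Here $T\cong A_{s-1}$, and the stabiliser of a factor acts on it as by conjugation in $S_{s-1}$.

For $s=6$, summing over the cycle types $2,\,2^2,\,2^3,\,3,\,3^2,\,5$ gives
$$60^6\Phi\le15\cdot60\cdot6^4+45\cdot60^2\cdot4^2+15\cdot60^3+40\cdot60\cdot3^3+40\cdot60^2+144\cdot60\cdot5=7250400 .$$
So $\Phi<2\cdot10^{-4}$.

Let $s\ge7$. A proper subgroup of $T$ has index at least $s-1$, so each coordinate fixed by $g\ne1$ contributes a further factor at most $1/(s-1)$. There are at least $s-2\operatorname{ind}g$ such coordinates. By (5.1),
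$$\Phi\le(s-1)^{-s}\exp\Big(\binom s2\frac{(s-1)^2}{|T|}\Big)\le6^{-7}e^{2.1}<10^{-4}.$$

In the remaining cases, choose a block system of $L\le S_s$, with $v>1$ blocks of size $c$, on which $L$ acts primitively. This action is faithful, since $L$ is quasiprimitive. It is almost simple or of diagonal type, and its point stabiliser is insoluble by (Q1).

Let $\mu$ be the least number of blocks moved by a non-identity element. Write $\operatorname{ind}_v$ for the index in this action, and put $\tau=|T|^c\ge60$. For $g$ of prime order we have $\operatorname{ind}g\ge c\operatorname{ind}_vg$. Hence
$$\Phi\le\sum_{g\text{ of prime order}}\tau^{-\operatorname{ind}_vg}\le|L|\,\tau^{-\lceil\mu/2\rceil}.\tag{5.2}$$

**Case 2: $L$ is $A_a$ or $S_a$, acting on the blocks as on $\ell$-subsets, with $1\le\ell<a/2$.** Insolubility of the stabiliser gives $a\ge6$, and $a\ge7$ if $\ell\ge2$. A permutation sending $i$ to $j\ne i$ moves at least $2\binom{a-2}{\ell-1}$ subsets. Indeed, it moves every subset containing $i$ but not $j$, and every subset containing $j$ but not $i$. So $\mu\ge2\binom{a-2}{\ell-1}$.

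- If $\ell\ge3$, then $\Phi\le a!\,60^{-\binom{a-2}2}<10^{-4}$.
- If $\ell=2$ and $a=7$, then $\Phi\le7!\,60^{-5}<10^{-4}$.
- Let $\ell=2$ and $a\ge8$. An element moving $\sigma$ of the $a$ letters moves at least $\sigma(a-\sigma)+\sigma(\sigma-2)/2\ge\sigma(a-2)/2$ pairs. So (5.1) and (5.2) give $\Phi\le\exp\big(\binom a2\,60^{-(a-2)/2}\big)-1<2\cdot10^{-4}$.
- Let $\ell=1$. Then $c>1$, as we are not in Case 1. Since $A_a$ is transitive on the $s$ points, $A_{a-1}$ is transitive on a block, so $c\ge a-1$. Hence $\Phi\le\exp\big(\binom a2\,60^{1-a}\big)-1<10^{-4}$.

**Case 3: all other groups.** Now (Q4) applies. If $v\ge43$, then
$$\Phi\le v^{1+\lfloor\log_2v\rfloor}\,60^{-\lceil v/6\rceil}<10^{-4}.$$
To check this, bound the middle expression by $48^6/60^8$ for $v\le48$, and by $63^6/60^9$ for $49\le v\le63$. For $v\ge64$, the function $v^{1+\log_2v}60^{-v/6}$ is decreasing and less than $2^{-20}$.

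Let $v\le42$. Then $L$ is almost simple, because groups of diagonal type have degree at least $60$. By [6, Appendix B], the groups with insoluble point stabiliser that are not covered by Case 2 are as follows.

| $v$ | Socle | Order of $L$ at most | $\mu$ at least | $\tau$ at least |
|---|---|---|---|---|
| 11 | $\mathrm{PSL}_2(11)$ | 660 | 8 | 60 |
| 11, 12, 15 | $M_{11},M_{12},A_7,A_8$ | 95040 | 8 | 168 |
| 21–24 | $\mathrm{PSL}_3(4),M_{22},M_{23},M_{24}$ | 244823040 | 14 | 60 |
| 27, 28 | $\mathrm{PSU}_4(2),\mathrm{Sp}_6(2)$ | 1451520 | 12 | 60 |
| 31, 36, 40 | $\mathrm{PSL}_3(5),\mathrm{PSL}_5(2),\mathrm{PSU}_3(3),\mathrm{PSU}_4(2),\mathrm{Sp}_6(2),\mathrm{PSL}_4(3)$ | 12130560 | 11 | 60 |

The first four rows use the standard minimal degrees of these actions, and the last uses $\mu\ge v/3$. In the second row, either $c\ge2$ and $\tau\ge3600$, or $T$ is the non-abelian composition factor of the point stabiliser. That factor is $A_6$, $\mathrm{PSL}_2(11)$, $M_{11}$ or $\mathrm{PSL}_3(2)$. In every row, (5.2) gives $\Phi<3\cdot10^{-4}$. ∎

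## 6. Proofs of Theorems A and B

Let $G$ be transitive on $\Omega$, with point stabiliser $P$. Then $b(G)\le m+1$ if and only if $P$ has a regular orbit on $\Omega^m$. Also $|P|=n^{\lambda-1}$.

### The bounds in Theorem A

The lower bound was noted in the introduction. Let $H$ act on $\Delta$, with point stabiliser $L$. We have $\Omega=\Delta^r$, and we may take $P\le L\wr S_r$. Since $G=\operatorname{soc}(H)^rP$, the group $P$ is transitive on the $r$ coordinates.

Put $m=\lceil\lambda+1.001/\ln h\rceil-1\ge1$. Then
$$\theta:=|P|^{1/r}=h^{\lambda-1}\le h^me^{-1.001}.$$

Let $\Gamma$ be the union of the regular $L$-orbits on $\Delta^m$, and define $R$ and $D$ as in Theorem C. Proposition 5.1 gives $R\ge0.9995\,h^m$. Since $h\ge60^6$, (2.1) gives
$$D=\frac R{|L|}\ge(h^m)^{0.6}>10^4,\qquad\frac{\ln R}D\le\frac{\ln(60^6)}{60^{3.6}}<10^{-5}.$$
Therefore
$$R^{1-3/D}/e\ge0.9995\,h^me^{-1.00003}>h^me^{-1.001}\ge\theta .$$
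By Theorem C(b), $P$ has a regular orbit on $\Gamma^r\subseteq(\Delta^m)^r\cong\Omega^m$. So $b(G)\le m+1$. Finally,
$$\frac{1.001}{\ln h}\le\frac{1.001}{6\ln60}<0.0408 .$$

### Sharpness in Theorem A

Fix a component $H$ and an integer $m\ge1$. Put $r=\lfloor h^m/|L|\rfloor+1$ and $G=H\wr S_r$. By (Q1), $G$ is primitive of twisted wreath type.

A point of $(\Delta^m)^r$ with trivial stabiliser in $L\wr S_r$ has its coordinates in $r$ distinct regular $L$-orbits. There are fewer than $r$ such orbits, so $b(G)\ge m+2$.

On the other hand, $(r-1)|L|\le h^m$, so
$$(\lambda-1)\ln h=\ln|L|+\frac{\ln r!}r\le m\ln h-1+\varepsilon_r,\qquad\varepsilon_r=\frac1{r-1}+\frac{2+\ln r}{2r}.$$
Let $\eta<1$. Since $\varepsilon_r\to0$ as $m\to\infty$, for large $m$ we have $\lceil\lambda+\eta/\ln h\rceil\le m+1<b(G)$. So $1.001$ cannot be replaced by $\eta$.

Now take $T=A_5$, $L=S_6$, $h=60^6$ and $m=1$. Then $r=64800001$ and $\varepsilon_r<10^{-6}$, so
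$$\lambda\le2-\frac{1-10^{-6}}{6\ln60}<1.9593 .$$
Here $b(G)\ge3$, and the upper bound gives $b(G)=3$. ∎

### Proof of Theorem B

Identify $\Omega$ with $T^k$. Then $P\le\operatorname{Aut}(T)\wr S_k$, and $P$ is transitive on the $k$ coordinates because $T^k$ is a minimal normal subgroup.

We first find a set $\Gamma_2\subseteq T^2$ of size at least $\frac{53}{90}|T|^2$ on which $\operatorname{Aut}(T)$ acts semiregularly, with $D_2\ge\max\{26,\,4\ln|T|\}$ orbits.

If $T\not\cong A_5$, take the generating pairs. By (Q6), $D_2\ge\frac{53}{90}|T|/|\operatorname{Out}(T)|$. For $|T|\ge360$, this exceeds $\frac{53}{90}|T|^{2/3}$, which is large enough. For $T=\mathrm{PSL}_2(7)$, it exceeds $49$.

If $T=A_5$, take the pairs that generate a subgroup of order $60$, $12$ or $10$. These subgroups have trivial centraliser in $S_5$. There are $2280+5\cdot96+6\cdot60=3120$ such pairs, so $D_2=26$.

Now let $m\ge2$ and $\Gamma=\Gamma_2\times T^{m-2}$. With $L=\operatorname{Aut}(T)$, we have
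$$R\ge\tfrac{53}{90}|T|^m,\qquad D=D_2|T|^{m-2}\ge26,\qquad\frac{\ln R}D\le\frac{2\ln|T|}{D_2}\le\frac12 .$$
If $m+1\ge\lambda+4/\ln|T|$, then
$$\theta=|P|^{1/k}=|T|^{\lambda-1}\le e^{-4}|T|^m\le R/30 .$$
So $b(G)\le m+1$ by Theorem C(a). This proves the first bound.

If $P=1$, then $b(G)=1=\lambda$. Otherwise $\lceil\lambda\rceil\ge2$. Since $4<\ln60$, the first bound then gives $\lceil\lambda\rceil\le b(G)\le\lceil\lambda\rceil+1$.

Finally, as $|T|\to\infty$, (Q6) gives $R=(1-o(1))|T|^m$, $D\to\infty$ and $(\ln R)/D\to0$, uniformly in $m\ge2$. Using Theorem C(b) in place of (a) replaces $4$ by $1+o(1)$. ∎

**Remark.** Base size two also occurs with $\lambda$ arbitrarily close to $2$. Let $r$ be the number of regular $L$-orbits on $\Delta$ for a component $H$. Then $G=H\wr S_r$ has base size $2$. Proposition 5.1 gives $|P|^{1/r}\ge r|L|/e\ge0.9995\,h/e$, so $\lambda\ge2-1.001/\ln h$. By (Q1), $h$ can be arbitrarily large. Hence the exponent $2$ in the necessary condition $|G|<n^2$ for base size two cannot be lowered either.
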